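\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate,mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{A period for the Prym hypergeometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti, Gugiatti and Rodriguez Villegas identified a hypergeometric variation of Hodge structure of rank $8$ with the anti-invariant cohomology of a pencil of genus-$7$ curves. We give a short proof of their theorem by integrating one explicit differential along one explicit loop.
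\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

The power series
\begin{equation} \label{eq:F}
F(\alpha)=\sum_{j=0}^{\infty} c_j\,\alpha^j, \qquad c_j=\frac{(18j)!\,j!}{(2j)!\,(3j)!\,(5j)!\,(9j)!}
\end{equation}
is annihilated by the hypergeometric operator $H$ of order $8$ in Equation~\eqref{eq:H}. Put
\[
\alpha_0=\frac{5^5}{2^{16}3^{15}}=\frac{3^3\,5^5}{4^8\,9^9}, \qquad U=\CC^\times\setminus\{\alpha_0\}.
\]
The holomorphic solutions of $H$ form an irreducible local system $\HH\subset\oo_U$ of rank $8$. It is the complexification of a canonical rational variation of Hodge structure (VHS) of weight one, which we denote by $\HH_\QQ$; see \cite[Theorem 5.4.4]{NK} and \cite[Section 1.2]{CG}.

The purpose of this note is to give a simpler proof of the main theorem of \cite{CGRV}.

\begin{thm}[{\cite[Theorem 1]{CGRV}}] \label{thm:main}
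For $\alpha\in U$, let $\widetilde N_\alpha\subset\PP(1,1,3)$ be the genus-$7$ curve cut out by
\begin{equation} \label{eq:f}
f_\alpha(x_0,x_1,y)=4y^3-\alpha x_0x_1^2y^2+4\alpha^3x_1^6y+\alpha x_0^9,
\end{equation}
where $y$ has weight $3$. Let $\tau$ be its involution $x_1\mapsto -x_1$, and let $H^1(\widetilde N_\alpha,\ZZ)^-$ be the group of classes on which $\tau^\star=-1$. There are isomorphisms
\[
\HH_{\QQ,\alpha}\simeq H^1(\widetilde N_\alpha,\ZZ)^-\otimes_\ZZ\QQ \qquad (\alpha\in U)
\]
which form an isomorphism of rational VHS on $U$. In particular, $\HH$ has an integral structure.
\end{thm}

\begin{rem} \label{rem:VHS}
As usual, a VHS is understood to be polarisable; this holds for all pure variations of geometric origin. Nothing about the construction of $\HH_\QQ$ is used below. The proof shows that, up to isomorphism, exactly one rational VHS of weight one has complexification $\HH$, and that it is the one given by the curves.
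\end{rem}

We deduce Theorem~\ref{thm:main} from the fact that $F$ itself is a period of the pencil. In the chart $x_0=1$, with coordinates $x=x_1$ and $y$, define the following differential on $\widetilde N_\alpha$:
\begin{equation} \label{eq:omega}
\omega_\alpha=2\alpha\,\frac{dx}{\partial_yf_\alpha}=-2\alpha\,\frac{dy}{\partial_xf_\alpha}.
\end{equation}
It is holomorphic and anti-invariant, see Lemma~\ref{lem:curves}. Let $U_0\subset U$ be the punctured disc $0<|\alpha|<35^{-8}$.

\begin{thm} \label{thm:period}
There is a loop $\gamma_\alpha$ on $\widetilde N_\alpha$, depending continuously on $\alpha\in U_0$, such that
\[
\frac{1}{2\pi i}\int_{\gamma_\alpha}\omega_\alpha=F(\alpha).
\]
\end{thm}

\subsection{Motivation and context}
The series $F$ is the regularised $I$-function of the log del Pezzo surfaces $X_{18}\subset\PP(2,3,5,9)$, one of the sporadic families of Johnson and Koll\'ar \cite{JK}. The pencil \eqref{eq:f} was found in \cite{CGRV} as a Landau--Ginzburg mirror of these surfaces.

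The proof in \cite{CGRV}, the only earlier one that we know of, passes through a pencil of affine threefolds. Its first half finds $\HH$ in the cohomology of the threefolds. This uses Stienstra's theorem on GKZ systems \cite{Stienstra}, a restriction theorem for $\mathcal D$-modules and a computation of Hodge--Deligne numbers. Its second half descends to the curves. This uses a partial compactification to a conic bundle, a theorem on the direct images of conic bundles, the Leray spectral sequence and a study of the weights of the boundary.

Both halves have since been put in a more general setting. Abdelraouf and Gugiatti \cite{AG} realise irreducible hypergeometric local systems defined over $\QQ$ by hypersurfaces in tori, under a monodromy assumption when the dimension is odd and greater than one. Gugiatti and Rodriguez Villegas \cite{GRV} outline several ways to lower the dimension, among them quadric bundles.

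The proof given here stays on the curves and needs neither half. It does not recover the auxiliary results of \cite{CGRV} on threefolds and conic bundles.

\subsection{Hypergeometric periods}
The strategy of computing one period and then comparing ranks is not new. The closest model is the work of Corti and Gugiatti \cite{ACGG} on the infinite series of Johnson--Koll\'ar surfaces. They expand a period of a hyperelliptic pencil by residues, simplify its coefficients by an identity of the same kind as \eqref{eq:cj} below, and conclude by irreducibility and the uniqueness of the VHS. A single period is also used in \cite[Section 4]{AG}, for factorial ratios with only one factorial in the numerator or only one in the denominator. Neither result covers \eqref{eq:F}.

Our contribution is Theorem~\ref{thm:period}: the differential, the loop, and a substitution that makes the period computable on the curves \eqref{eq:f}. The expansion that follows the substitution is the classical contour-integral proof of Lagrange inversion.

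\subsection{Sketch of the proof of Theorem \ref{thm:main}}
In the coordinates $t=x^2y^2-1$ and $y$, the curve has the form $t=\phi(t,y)$, where $\phi$ has only two terms in $y$. When $\alpha$ is small, $\phi$ is small on a suitable circle in the $y$-plane, so this circle lifts to a loop $\gamma_\alpha$ on the curve. A geometric series and the binomial theorem then give Theorem~\ref{thm:period}.

The analytic continuations of $F$ are therefore periods of $\omega_\alpha$ too. They span $\HH$, since $\HH$ is irreducible. The anti-invariant cohomology also has rank $8$, so pairing with $\omega_\alpha$ identifies it with $\HH$. A standard uniqueness lemma matches the rational structures and the Hodge filtrations.

\subsection{Structure of the paper}
Section~\ref{sec:setup} checks the basic properties of the operator and of the curves. Theorem~\ref{thm:period} is proved in Section~\ref{sec:period}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Beyond textbook material we use two general results, each stated where it is needed: the irreducibility criterion for hypergeometric equations and the theorem of the fixed part.

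\section{Initial setup}
\label{sec:setup}

The properties of $H$ and $\widetilde N_\alpha$ collected here are known from \cite{CGRV}. We verify them so that our proof is independent of that paper.

\subsection{The hypergeometric operator}
Write $(a)_n=a(a+1)\cdots(a+n-1)$. The identity $(2n)!/n!=4^n(\frac12)_n$, applied with $n=9j$ and $n=j$, gives
\begin{equation} \label{eq:cj}
c_j=4^{8j}\,\frac{(\frac12)_{9j}}{(\frac12)_j\,(3j)!\,(5j)!}=4^{8j}\binom{8j}{3j}\binom{9j-\frac12}{8j}.
\end{equation}
With $D=\alpha\frac{d}{d\alpha}$, the operator of the Introduction is
\begin{equation} \label{eq:H}
H=\alpha_0\,A(D)-\alpha\,B(D),
\end{equation}
where
\[
A(D)=\prod_{n=0}^{2}\Bigl(D-\frac n3\Bigr)\prod_{n=0}^{4}\Bigl(D-\frac n5\Bigr), \qquad
B(D)=\prod_{\substack{0\le n\le 8\\ n\neq4}}\Bigl(D+\frac{2n+1}{18}\Bigr).
\]
The first equality in \eqref{eq:cj} gives $\alpha_0A(j+1)\,c_{j+1}=B(j)\,c_j$. Hence $F$ converges for $|\alpha|<\alpha_0$ and, as $A(0)=0$, satisfies $HF=0$.

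By \cite[Propositions 3.2 and 3.3]{BH}, an operator $\alpha_0\prod_{k=1}^{r}(D-b_k)-\alpha\prod_{l=1}^{r}(D+a_l)$ has irreducible monodromy on $U$ if no sum $a_l+b_k$ is an integer. In \eqref{eq:H}, each $a_l$ has even denominator in lowest terms and each $b_k$ has odd denominator. Thus $\HH$ is irreducible.

\subsection{A family of curves}

\begin{lem} \label{lem:curves}
For every $\alpha\in U$:
\begin{enumerate}[(i)]
\item the curve $\widetilde N_\alpha$ is nonsingular and connected;
\item the form $\omega_\alpha$ is holomorphic on $\widetilde N_\alpha$, it satisfies $\tau^\star\omega_\alpha=-\omega_\alpha$, and $\widetilde N_\alpha$ has genus $7$;
\item the involution $\tau$ has four fixed points, and $H^1(\widetilde N_\alpha,\ZZ)^-$ has rank $8$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The curve misses $(0:0:1)$, so it is covered by the charts $x_0=1$ and $x_1=1$, each a copy of $\CC^2$. Let $m_1,\dots,m_4$ be the four terms of \eqref{eq:f}, in order and with their signs. They satisfy the identity
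\begin{equation} \label{eq:relation}
m_1^5\,m_3^3\,m_4=-4^8\alpha\,m_2^9.
\end{equation}
At a singular point all three partial derivatives of $f_\alpha$ vanish. Multiplying them by $x_0$, $x_1$, $y$ respectively, we get
\[
m_2+9m_4=2m_2+6m_3=3m_1+2m_2+m_3=0.
\]
So $(m_1,m_2,m_3,m_4)=\lambda\,(5,-9,3,1)$ for some $\lambda$. If $\lambda\ne0$, then \eqref{eq:relation} forces $\alpha=\alpha_0$. If $\lambda=0$, the point is $(0:1:0)$, where $\partial_yf_\alpha=4\alpha^3\neq0$. Hence the curve is nonsingular. It is connected because any two curves in $\PP(1,1,3)$ meet.

(ii) By (i) and the two expressions in \eqref{eq:omega}, the form $\omega_\alpha$ has no zeros or poles in the chart $x_0=1$. The other chart consists of the points $(u:1:v)$, with $x=1/u$ and $y=v/u^3$. As $\partial_yf_\alpha$ is homogeneous of degree $6$, we have
\[
\omega_\alpha=-2\alpha\,u^4\cdot\frac{du}{(\partial_yf_\alpha)(u,1,v)}.
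\]
The last factor has no zeros or poles in this chart, again by nonsingularity. Thus $\omega_\alpha$ is holomorphic, and its divisor is four times a fibre of the triple cover $(x_0:x_1)\colon\widetilde N_\alpha\to\PP^1$. This divisor has degree $12$, so the genus is $7$. Finally $\partial_yf_\alpha$ is even in $x$, so $\tau^\star\omega_\alpha=-\omega_\alpha$.

(iii) The fixed points with $x_0\neq0$ are the three points $(1:0:y)$ with $4y^3+\alpha=0$. Since $\tau(0:1:y)=(0:1:-y)$, the only other one is $(0:1:0)$. By Riemann--Hurwitz, $N_\alpha=\widetilde N_\alpha/\tau$ has genus $3$. The invariant part of $H^1(\widetilde N_\alpha,\QQ)$ is $H^1(N_\alpha,\QQ)$, so the anti-invariant part has dimension $14-6=8$.
\end{proof}

By Lemma~\ref{lem:curves} the curves form a smooth projective family over $U$, with an involution. The spaces
\[
\VV_\alpha=H^1(\widetilde N_\alpha,\ZZ)^-\otimes_\ZZ\QQ=H^1(\widetilde N_\alpha,\QQ)^-
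\]
therefore form a rational VHS $\VV$ of weight one and rank $8$. It has an integral structure, and it is polarised by the cup product $\langle\ ,\ \rangle$.

\section{An anti-invariant period}
\label{sec:period}

In this section $\alpha\in U_0$, and we work in the chart $x_0=1$.

\subsection{The loop}
For $|t|<1$ and $y\in\CC^\times$, put
\[
x=\frac{(1+t)^{1/2}}{y},
\]
with the principal branch of the square root. Then $t=x^2y^2-1$ and $y$ are coordinates on an open subset of the chart. In these coordinates
\begin{equation} \label{eq:phi}
f_\alpha=-\alpha\,(t-\phi), \qquad\text{where}\quad \phi=\frac{4y^3}{\alpha}+\frac{4\alpha^2(1+t)^3}{y^5}.
\end{equation}
Since $\partial t/\partial x=2y(1+t)^{1/2}$, the second expression in \eqref{eq:omega} becomes
\begin{equation} \label{eq:omega-t}
\omega_\alpha=\frac{(1+t)^{-1/2}}{1-\partial_t\phi}\,\frac{dy}{y}.
\end{equation}

Let $\rho=|\alpha|^{3/8}$. For $|y|=\rho$ and $|t|\le\frac12$ we have
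\begin{equation} \label{eq:bound}
|\phi|\le4\Bigl(1+\frac{27}{8}\Bigr)|\alpha|^{1/8}=\frac{35}{2}\,|\alpha|^{1/8}<\frac12.
\end{equation}
By Rouch\'e's theorem, for each $y$ with $|y|=\rho$ the function $t-\phi$ has exactly one zero $t_\alpha(y)$ in the disc $|t|<\frac12$, and this zero is simple. By the implicit function theorem it depends continuously on $(\alpha,y)$. Define $\gamma_\alpha$ to be the loop traced on $\widetilde N_\alpha$ by the point $(t_\alpha(y),y)$ as $y$ runs once anticlockwise around $|y|=\rho$. It depends continuously on $\alpha\in U_0$.

\subsection{Proof of Theorem \ref{thm:period}}
By \eqref{eq:omega-t} and the residue theorem in the variable $t$,
\[
\frac1{2\pi i}\int_{\gamma_\alpha}\omega_\alpha
=\frac1{(2\pi i)^2}\oint_{|y|=\rho}\biggl(\oint_{|t|=1/2}\frac{(1+t)^{-1/2}}{t-\phi}\,dt\biggr)\frac{dy}{y}.
\]
By \eqref{eq:bound}, the series $1/(t-\phi)=\sum_{n\ge0}\phi^n/t^{n+1}$ converges uniformly on the torus of integration. Integrating term by term gives
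\[
\frac1{2\pi i}\int_{\gamma_\alpha}\omega_\alpha=\sum_{n=0}^\infty\,[t^ny^0]\,\bigl((1+t)^{-1/2}\phi^n\bigr),
\]
where $[t^ny^0]$ extracts the coefficient of $t^ny^0$. By \eqref{eq:phi},
\[
\phi^n=4^n\sum_{k=0}^n\binom nk\,\alpha^{3k-n}\,(1+t)^{3k}\,y^{3n-8k}.
\]
The exponent of $y$ vanishes exactly when $(n,k)=(8j,3j)$ for some integer $j\ge0$. Hence
\[
\frac1{2\pi i}\int_{\gamma_\alpha}\omega_\alpha
=\sum_{j=0}^\infty4^{8j}\binom{8j}{3j}\alpha^j\,[t^{8j}](1+t)^{9j-\frac12}
=\sum_{j=0}^\infty4^{8j}\binom{8j}{3j}\binom{9j-\frac12}{8j}\alpha^j.
\]
By \eqref{eq:cj} this is $F(\alpha)$. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We compare first the complex local systems and then the Hodge structures. The forms $\omega_\alpha$ depend holomorphically on $\alpha\in U$, so pairing flat sections with them defines a morphism of sheaves
\[
\Pi\colon\VV_\CC\to\oo_U, \qquad \Pi(\xi)(\alpha)=\frac1{2\pi i}\langle\xi_\alpha,\omega_\alpha\rangle.
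\]

\begin{lem} \label{lem:local-systems}
The morphism $\Pi$ maps $\VV_\CC$ isomorphically onto $\HH\subset\oo_U$.
\end{lem}

\begin{proof}
For $\alpha\in U_0$, let $\eta_\alpha\in H^1(\widetilde N_\alpha,\ZZ)$ be the Poincar\'e dual of $\gamma_\alpha$, so that $\langle\eta_\alpha,\,\cdot\,\rangle=\int_{\gamma_\alpha}$. As the loops vary continuously, $\xi=\frac12(\eta-\tau^\star\eta)$ is a flat section of $\VV$ over $U_0$. The involution preserves the cup product and $\tau^\star\omega_\alpha=-\omega_\alpha$, so $\langle\xi_\alpha,\omega_\alpha\rangle=\langle\eta_\alpha,\omega_\alpha\rangle$. Theorem~\ref{thm:period} now says that $\Pi(\xi)=F$.

Fix $a\in U_0$. The analytic continuations of $F$ along loops in $U$ based at $a$ span a nonzero monodromy-invariant subspace of the stalk $\HH_a$. By irreducibility they span $\HH_a$. Each of them is the image under $\Pi$ of the parallel transport of $\xi$ along the same loop. Therefore
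\[
\HH_a\subset\Pi(\VV_{\CC,a}).
\]
Both $\HH_a$ and $\VV_{\CC,a}$ have dimension $8$, so $\Pi$ is injective on $\VV_{\CC,a}$ with image $\HH_a$. Continuation along paths starting at $a$ gives the same conclusion at every point of $U$.
\end{proof}

The next lemma is standard, compare \cite[Proposition 1.13]{Del}. It rests on the theorem of the fixed part \cite[Theorem 7.22]{Sch}: \emph{for a polarised VHS with an integral structure on a smooth complex algebraic variety, the Hodge components of a flat global section are flat.}

\begin{lem} \label{lem:unique}
Let $\VV'$ be a rational VHS of weight one on $U$ such that $\VV'_\CC\simeq\HH$ as local systems. Then $\VV'\simeq\VV$ as rational VHS.
\end{lem}

\begin{proof}
Commuting with monodromy is a linear condition defined over $\QQ$. Hence the spaces of morphisms of local systems satisfy
\[
\Hom(\VV,\VV')\otimes_\QQ\CC=\Hom(\VV_\CC,\VV'_\CC).
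\]
By Lemma~\ref{lem:local-systems} and Schur's lemma, the right-hand side is a line whose nonzero elements are isomorphisms. It is therefore spanned by an isomorphism $\psi\colon\VV\to\VV'$ of rational local systems. In particular $\VV'$ has an integral structure.

Regard $\psi$ as a flat global section of the weight-zero VHS $\VV^\vee\otimes\VV'$. Its Hodge components are flat, hence multiples of $\psi$. So $\psi$ has a single Hodge type $(p,-p)$, and $p=0$ because $\psi$ is real. Thus $\psi$ is an isomorphism of VHS.
\end{proof}

\paragraph{\textbf{Proof of Theorem \ref{thm:main}.}}
Apply Lemma~\ref{lem:unique} to $\VV'=\HH_\QQ$. The images of the lattices $H^1(\widetilde N_\alpha,\ZZ)^-$ give the integral structure on $\HH$. \qed

\end{document}
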